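\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}_f^+}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
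\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A stability approach to the mean-field limit of self-interacting networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the propagation of chaos theorem of Catellier, D'Angelo and Ricci for a network of branching and merging filaments. The empirical measure is treated as an approximate solution of the limit equation, and a single deterministic stability estimate yields existence, uniqueness and convergence. No tightness criterion and no Fourier analysis are used. A first moment in velocity suffices, and no Sobolev regularity of the data is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fungal mycelium, like a network of blood vessels, is the trace left by a population of moving tips. This trace acts back on the tips: it produces new ones, stops those that run into it, and consumes the nutrient that guides them. Catellier, D'Angelo and Ricci \cite{CDR} model the tips by the Langevin equations
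\begin{equation}\label{eq:sde}
\dd X^{i,N}_t=V^{i,N}_t\dd t,\qquad
\dd V^{i,N}_t=\big(-\lambda V^{i,N}_t+\nabla C^N_t(X^{i,N}_t)\big)\dd t+\sigma\dd B^i_t,
\end{equation}
each running from a birth time $T^{i,N}$ to a death time $\Theta^{i,N}$. The living tips and the length of the network are recorded by the measures
\[
S^N_t=\frac1N\sum_i\ind_{[T^{i,N},\Theta^{i,N})}(t)\,\delta_{(X^{i,N}_t,V^{i,N}_t)},\qquad
\delta_{\XX^N_t}(\dd x)=\int_0^t\!\!\int_{v\in\RR^d}|v|\,S^N_s(\dd x,\dd v)\dd s,
\]
and the nutrient $C^N$ is the bounded solution of
\begin{equation}\label{eq:CN}
\partial_tC^N=\tfrac{\sigma_C^2}{2}\Delta C^N-(K_C*\delta_{\XX^N_t})\,C^N,\qquad C^N_0=C^0.
\end{equation}
We give a new proof of their main theorem, \cite[Theorem 3.2]{CDR}.

\begin{theorem*}[Theorem \ref{thm:main}]
When $N\to\infty$, the triple $(S^N,\delta_{\XX^N},C^N)$ tends in probability, uniformly on $[0,T]$, to the only measure solution $(u,\rho,C)$ with initial value $(u_0,0,C^0)$ of
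\begin{equation}\label{eq:pde}
\left\{
\begin{aligned}
&\partial_tu+v\cdot\nabla_xu-\lambda\operatorname{div}_v(vu)
=\tfrac{\sigma^2}{2}\Delta_vu-\nabla C\cdot\nabla_vu+(\bar u+K*\rho)\otimes G-(K*\rho)u,\\
&\partial_t\rho=\textstyle\int|v|\,u\dd v,\qquad \bar u=\int u\dd v,\\
&\partial_tC=\tfrac{\sigma_C^2}{2}\Delta C-(K_C*\rho)\,C .
\end{aligned}
\right.
\end{equation}
\end{theorem*}

The closest earlier work besides \cite{CDR} is that of Capasso and Flandoli \cite{CF} on angiogenesis. Both papers prove tightness, identify the limit points, and then prove uniqueness by a separate argument. Mean-field limits of other branching diffusions are obtained in \cite{FM,Wie,CKT,CRT}. There the births come from living particles, whereas here they also come from the network, at a rate which is an unbounded function of the past velocities.

Several of our ingredients are borrowed. The bound \eqref{eq:gradC} on the nutrient gradient is due to \cite{CDR}. Proving uniqueness from a mild formulation, in a dual norm weighted by the speed, is an idea we take from \cite{CF}. Viewing a particle system as its limit equation plus a small martingale goes back at least to Kurtz \cite{Kur}. This was carried out in mild form and in negative Sobolev norms, for diffusions without branching, by Bechtold and Coppini \cite{BeC} and by Bellingeri and Coppini \cite{BlC}. For Kac's model, Norris \cite{Nor} compares particle systems with each other in a weighted Lipschitz dual norm and recovers the limit from that comparison. Formula \eqref{eq:bismut} is the linear case of a Bismut formula of Guillin and Wang \cite{GW}. Everything we need from these works is proved below.

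\subsection{Difficulties}
The first difficulty is to control the population. In \cite{CDR} this is done particle by particle, through the Garsia--Rodemich--Rumsey inequality and a variant of Wald's identity. We instead apply It\^o's formula to a single weight that dominates both the mass and the speed, and obtain a supermartingale.

The second is the factor $|v|$ in the length measure. In the Fourier proof of uniqueness of \cite{CDR} it becomes a fractional Laplacian, which calls for H\"older estimates in frequency, and the nutrient has to be estimated in Sobolev spaces. We use the bounded Lipschitz norm with weight $(1+|v|^2)^{1/2}$, for which $|v|$ is an admissible test function.

The third is the passage to the limit. Our norm is weak enough to compare atomic measures with densities, so the uniqueness estimate applies to $S^N$ itself. The obstacle is that the norm is a supremum over test functions, while martingale bounds treat them one at a time. But up to an arbitrarily small error the norm is a maximum over \emph{finitely many} test functions, and the Gronwall constant does not depend on their number. The approximate solutions therefore form nested closed sets whose diameters tend to zero, and which contain $S^N$ with high probability. Their common point is the solution, and $S^N$ converges to it. This replaces Aldous's criterion, Simon's compactness lemma and the identification of limit laws.

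Sections \ref{sec:model} and \ref{sec:result} state the model and the theorem. Section \ref{sec:apriori} shows that $S^N$ is an approximate solution, Section \ref{sec:mild} puts the equation in mild form, and Section \ref{sec:stability} proves the stability estimate and the theorem. Two classical facts are recalled in the appendices. The smoothness theorem of \cite{CDR}, a separate result under further assumptions, is not discussed.

Throughout, $T>0$ is fixed. The constant implied by $\lesssim$ depends only on $T$ and the data of the model, and $\lesssim_R$ allows a further dependence on $R$.

\section{Description of the model and hypotheses}\label{sec:model}

Let $d\ge1$, $\lambda,\sigma>0$ and $\sigma_C\ge0$, and write $z=(x,v)\in E=\RR^d\times\RR^d$. At time $0$ there are $N$ tips, whose states are independent with law $u_0$. The system then evolves by three mechanisms.
\begin{itemize}
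\item \emph{Motion.} The living tips and the nutrient obey \eqref{eq:sde} and \eqref{eq:CN}, with independent Brownian motions $B^i$.
\item \emph{Branching.} The times and states of the births form a point process $\Phi$ with compensator
\[
N\big[S^N_t(\dd x,\RR^d)+(K*\delta_{\XX^N_t})(x)\dd x\big]\,G(\dd v)\dd t .
\]
\item \emph{Coalescence.} The deaths form a point process $\Psi$ with compensator
\[
N\,(K*\delta_{\XX^N_t})(x)\,S^N_t(\dd x,\dd v)\dd t .
\]
\end{itemize}
Events occur one at a time, and the factor $N$ appears because $\Phi$ and $\Psi$ give mass one to each event. The process is built from one event to the next; Lemma \ref{lem:moment} shows that events do not accumulate. We write $N^N_t$ for the number of tips born up to time $t$, the initial ones included.

\begin{hypothesis}\label{hyp}
\leavevmode
\begin{enumerate}
\item $K_C\in C^2_b(\RR^d)$ and $|\nabla K_C|\le aK_C$ for some $a>0$;
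\item $K$ is nonnegative, Lipschitz and compactly supported;
\item $u_0$ and $G$ are probability measures, on $E$ and on $\RR^d$, under which $|v|$ is integrable;
\item $C^0\in C^2_b(\RR^d)$.
\end{enumerate}
\end{hypothesis}

\begin{remark}
This is implied by \cite[Hypothesis 2.2]{CDR}, where in addition $K\in C^2_b$, $u_0$ is a density with velocity marginal $G$, and a moment of order greater than one is finite. The Sobolev assumptions \cite[Hypothesis 2.4]{CDR}, used there for uniqueness, are not needed.
\end{remark}

\section{Limit equations and precise result}\label{sec:result}

\subsection{Notation and spaces}
Let $\cS$ be the Schwartz space on $E$. Put $\|f\|_{1,\infty}=\|f\|_\infty+\|\nabla f\|_\infty$ and $\|\nu\|_{\BL}=\sup\{\la\nu,f\ra:\|f\|_{1,\infty}\le1\}$. Under this norm the finite positive measures on a Euclidean space form a complete separable metric space $\cM$, whose topology is that of convergence against bounded continuous functions \cite[Chapter 8]{Bog}. We use the weighted norms
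\[
w(z)=(1+|v|^2)^{1/2},\qquad |\phi|_w=\|\phi/w\|_{1,\infty},\qquad
\|\nu\|_w=\|w\nu\|_{\BL}=\sup_{|\phi|_w\le1}\la\nu,\phi\ra .
\]
Since $|\nabla w|\le1\le w$, the norm $|\phi|_w$ is equivalent to $\|(|\phi|+|\nabla\phi|)/w\|_\infty$. In particular it is finite for $\phi=1$ and $\phi=|v|$. Also $|f\phi|_w\le\|f\|_{1,\infty}|\phi|_w$.

A \emph{path} is a measurable map $\mu:[0,T]\to\cM(E)$ whose \emph{size} $\sup_t\la\mu_t,w\ra$ is finite. We set
\[
\dist_t(\mu,\mu')=\sup_{s\le t}\|\mu_s-\mu'_s\|_w .
\]
The space of paths is complete for $\dist_T$, because $\cM(E)$ is complete. As in \cite{CDR}, let
\begin{align*}
X&=\cD\big([0,T];\cM(E)\big)\times\cD\big([0,T];\cM(\RR^d)\big)\times C\big([0,T];C^1(\RR^d)\big),\\
X_b&=C\big([0,T];\cM(E)\big)\times C\big([0,T];\cM(\RR^d)\big)\times C\big([0,T];W^{1,\infty}(\RR^d)\big).
\end{align*}
Here $\cD$ carries the Skorokhod topology and $C^1(\RR^d)$ that of $C^1$ convergence on compact sets, so that $X$ is Polish.

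\subsection{It\^o formula and defect of a path}
A path $\mu$ determines a length measure $\rho^\mu$, through $\la\rho^\mu_t,f\ra=\int_0^t\la\mu_s,|v|f(x)\ra\dd s$, and a nutrient field
\begin{equation}\label{eq:FK}
C^\mu_t(x)=\bar\EE\big[C^0(x+\sigma_C\bar B_t)\,e^{-U_t(x)}\big],\qquad
U_t(x)=\int_0^t(K_C*\rho^\mu_s)\big(x+\sigma_C(\bar B_t-\bar B_s)\big)\dd s .
\end{equation}
The expectation $\bar\EE$ is over an auxiliary Brownian motion $\bar B$. By the Feynman--Kac formula (Appendix \ref{app:FK}), $C^\mu$ is the only bounded weak solution of the last equation of \eqref{eq:pde} with $\rho=\rho^\mu$ and initial value $C^0$. Hence $\delta_{\XX^N}=\rho^{S^N}$ and $C^N=C^{S^N}$.

For a function $\psi$ on $E$, let $\psi_G(x)=\int\psi(x,v)\,G(\dd v)$ and $\psi_{GK}(x)=\int K(y)\,\psi_G(x+y)\dd y$. The free motion and the remaining terms of the equation are given by
\begin{align*}
L\psi&=v\cdot\nabla_x\psi-\lambda v\cdot\nabla_v\psi+\tfrac{\sigma^2}{2}\Delta_v\psi,\\
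F^\mu_t(\psi)&=\big\la\mu_t,\ \nabla C^\mu_t\cdot\nabla_v\psi+\psi_G-(K*\rho^\mu_t)\psi\big\ra+\la\rho^\mu_t,\psi_{GK}\ra .
\end{align*}
The \emph{defect} of $\mu$ is the amount by which it fails to satisfy the first equation of \eqref{eq:pde} in weak form:
\begin{equation}\label{eq:defect}
D^\mu_t(\psi)=\la\mu_t-u_0,\psi\ra-\int_0^t\big(\la\mu_s,L\psi\ra+F^\mu_s(\psi)\big)\dd s .
\end{equation}
Let $\psi\in C^2(E)\cap L^1(u_0)$ be such that $(|\psi|)_G$ is locally bounded. It\^o's formula for the particle system reads
\begin{equation}\label{eq:ito}
D^{S^N}_t(\psi)=\la S^N_0-u_0,\psi\ra+M^\psi_t,
\end{equation}
where $M^\psi$ is the local martingale
\[
M^\psi_t=\frac\sigma N\sum_i\int_0^t\ind_{[T^{i,N},\Theta^{i,N})}(s)\,\nabla_v\psi(X^{i,N}_s,V^{i,N}_s)\cdot\dd B^i_s
+\frac1N\int_{(0,t]\times E}\psi\dd(\tilde\Phi-\tilde\Psi)
\]
and $\tilde\Phi,\tilde\Psi$ are the compensated point processes.

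\subsection{Measure solutions and main theorem}

\begin{definition}\label{def:solution}
Let $u_t\in\cM(E)$ and $\rho_t\in\cM(\RR^d)$ be vaguely continuous in $t$, and let $C\in C([0,T];W^{1,\infty}(\RR^d))$. We call $(u,\rho,C)$ a \emph{measure solution} if the equations \eqref{eq:pde}, integrated in time from $(u_0,0,C^0)$, hold against all test functions in $C^\infty_c$.
\end{definition}

\begin{theorem}[Propagation of chaos]\label{thm:main}
Under Hypothesis \ref{hyp}, system \eqref{eq:pde} has exactly one measure solution $(u,\rho,C)$. It belongs to $X_b$, and
\begin{equation}\label{eq:conv}
\sup_{t\le T}\Big(\|S^N_t-u_t\|_w+\|\delta_{\XX^N_t}-\rho_t\|_{\BL}+\|C^N_t-C_t\|_{1,\infty}\Big)\longrightarrow0
\quad\text{in probability.}
\end{equation}
In particular the laws $Q^N$ of $(S^N,\delta_{\XX^N},C^N)$ are tight on $X$ and converge weakly to $\delta_{(u,\rho,C)}$.
\end{theorem}

\begin{remark}
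In \cite{CDR} the metric on $\cM$ is built from test functions vanishing at infinity. We prove existence, tightness and convergence in a finer topology, and uniqueness under vague continuity alone. The theorem therefore also holds with that convention.
\end{remark}

\section{A priori estimates on the microscopic model}\label{sec:apriori}

\subsection{The nutrient}

\begin{lemma}\label{lem:C}
For every path $\mu$, the map $t\mapsto C^\mu_t$ is continuous in $C^1_b$ and
\begin{equation}\label{eq:gradC}
\|\nabla C^\mu_t\|_\infty\le\|\nabla C^0\|_\infty+a\|C^0\|_\infty .
\end{equation}
If $\mu$ and $\mu'$ have size at most $R$, then $\|C^\mu_t\|_{C^2_b}\lesssim_R1$ and
\begin{equation}\label{eq:lipC}
\|\rho^\mu_t-\rho^{\mu'}_t\|_{\BL}+\|C^\mu_t-C^{\mu'}_t\|_{1,\infty}\lesssim_R\dist_t(\mu,\mu').
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:FK} we have $U_t\ge0$ and $|\nabla U_t|\le aU_t$. Hence $|\nabla e^{-U_t}|\le aU_te^{-U_t}\le a$, which gives \eqref{eq:gradC}.

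If $\phi(z)=|v|f(x)$ then $|\phi|_w\lesssim\|f\|_{1,\infty}$, which gives the bound on $\rho^\mu-\rho^{\mu'}$. Let $U'$ be the exponent associated with $\mu'$. Since $K_C\in C^2_b$ and $\rho^\mu_T(\RR^d)\le RT$,
\[
\|U_t\|_{C^2_b}\lesssim_R1,\qquad
\|U_t-U'_t\|_{1,\infty}\lesssim\dist_t(\mu,\mu'),\qquad
\|U_t-U_s\|_{1,\infty}\lesssim_R|t-s|+|\bar B_t-\bar B_s| .
\]
The remaining claims follow on inserting these bounds in \eqref{eq:FK}, because $C^0\in C^2_b$ and $U\mapsto e^{-U}$ is Lipschitz on bounded subsets of $C^1_b$.
\end{proof}

\subsection{The population and its defect}
We need a weight that grows slightly faster than $w$ in every direction, and we build it in the manner of de la Vall\'ee Poussin. Let $g(z)=|z|^2/(1+|z|^2)$. By dominated convergence there are $\ell_j\ge2^j$ with $\la u_0+\delta_0\otimes G,\,w\,g(\cdot/\ell_j)\ra\le2^{-j}$. Set
\[
h=1+\sum_{j\ge1}g(\cdot/\ell_j),\qquad W=wh .
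\]
Then $\la u_0,W\ra$ and $W_G(0)$ are finite. The function $h$ is $C^2$, has bounded first and second derivatives, and increases to infinity with $|z|$. It inherits from $g$ the inequalities $|z||\nabla h(z)|\le2h(z)$ and $h(z+z')\le2h(z)+2h(z')$. Since $K$ has compact support, these give
\begin{equation}\label{eq:W}
|LW|+|\nabla_vW|\lesssim W,\qquad W_G(x)+W_{GK}(x)\lesssim h(x,0)\le h(x,v).
\end{equation}

\begin{lemma}\label{lem:moment}
We have $\EE[N^N_T]\lesssim N$, and there is a constant $c_*$ such that for all $N$ and $R>0$,
\begin{equation}\label{eq:moment}
\PP\Big(\sup_{t\le T}\la S^N_t,W\ra>R\Big)\le\frac{c_*}{R}.
\end{equation}
Moreover, for all $\psi\in\cS$,
\begin{equation}\label{eq:small}
\EE\Big[\sup_{t\le T}|D^{S^N}_t(\psi)|\Big]\lesssim N^{-1/2}\|\psi\|_{1,\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t=\la S^N_t,W\ra+\int_0^t\la S^N_s,W\ra\dd s$ and apply \eqref{eq:ito} to $W$. The death term is nonpositive. By \eqref{eq:W}, the births on the network contribute
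\[
\la\delta_{\XX^N_t},W_{GK}\ra\lesssim\int_0^t\la S^N_s,|v|h\ra\dd s\le Y_t .
\]
By \eqref{eq:gradC} and \eqref{eq:W}, all other terms are $\lesssim\la S^N_t,W\ra$. So the drift of $Y$ is at most $cY$, with $c$ independent of $N$. Stopped at the time $\tau_n$ of the $n$-th birth, $e^{-ct}Y_t$ is a nonnegative local supermartingale with $\EE[Y_0]=\la u_0,W\ra<\infty$, hence a supermartingale.

The total birth rate is $\lesssim NY_t$, so $\EE[N^N_{T\wedge\tau_n}]\lesssim N$ uniformly in $n$. Thus $\PP(\tau_n\le T)\lesssim N/n$, and events do not accumulate. Letting $n\to\infty$ gives $\EE[N^N_T]\lesssim N$, and the maximal inequality for supermartingales gives \eqref{eq:moment} with $c_*=e^{cT}\la u_0,W\ra$.

Each tip contributes to $M^\psi$ one Brownian integral and at most two jumps. Therefore
\[
[M^\psi]_T\le(\sigma^2T+2)\,\|\psi\|_{1,\infty}^2\,N^N_T/N^2 ,
\]
and Doob's inequality gives $\EE[\sup_t|M^\psi_t|^2]\lesssim\|\psi\|_{1,\infty}^2/N$. The other term in \eqref{eq:ito} is centred, with variance at most $\|\psi\|_\infty^2/N$. This proves \eqref{eq:small}.
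\end{proof}

From now on, \eqref{eq:moment} and \eqref{eq:small} are the only estimates on the particles that we use.

\section{Mild formulation and hypoelliptic estimate}\label{sec:mild}

The free system $\dd X=V\dd t$, $\dd V=-\lambda V\dd t+\sigma\dd B$, started from $z$, has the solution $A_tz+\xi_t$. Here $A_t(x,v)=(x+\frac{1-e^{-\lambda t}}{\lambda}v,\,e^{-\lambda t}v)$, and the Gaussian process $\xi$ is the solution started from $0$. Let $P_t\phi(z)=\EE[\phi(A_tz+\xi_t)]$. For $\phi\in\cS$, the curve $t\mapsto P_t\phi$ is $C^1$ in $\cS$, with derivative $LP_t\phi$ (Appendix \ref{app:P}). Define the \emph{residual} of a path $\mu$ along $\phi$ by
\[
r_\phi(\mu)=\sup_{t\le T}|D^\mu_t(\phi)|+\int_0^T\sup_{t\le T}|D^\mu_t(LP_s\phi)|\dd s .
\]
By \eqref{eq:small} and Fubini's theorem,
\begin{equation}\label{eq:residual}
\EE[r_\phi(S^N)]\longrightarrow0\qquad\text{for every }\phi\in\cS .
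\end{equation}

\begin{lemma}\label{lem:mild}
For every path $\mu$, every $\phi\in\cS$ and $t\le T$,
\[
\Big|\la\mu_t,\phi\ra-\la u_0,P_t\phi\ra-\int_0^tF^\mu_s(P_{t-s}\phi)\dd s\Big|\le r_\phi(\mu).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:defect}, the tempered distribution $\mu_s-D^\mu_s$ equals $u_0$ plus the time integral of the functionals $\psi\mapsto\la\mu_s,L\psi\ra+F^\mu_s(\psi)$, which are all bounded by one seminorm of $\cS$. Pair it with $\psi_s=P_{t-s}\phi$ and integrate by parts in $s$. Since $\partial_s\psi_s=-L\psi_s$, the terms $\la\mu_s,L\psi_s\ra$ cancel, leaving
\[
\la\mu_t,\phi\ra-D^\mu_t(\phi)-\la u_0,P_t\phi\ra=\int_0^t\big(F^\mu_s(\psi_s)+D^\mu_s(L\psi_s)\big)\dd s .\qedhere
\]
\end{proof}

The functional $F^\mu$ costs one derivative in $v$, which the semigroup recovers.

\begin{lemma}\label{lem:P}
For $\phi\in\cS$ and $0<t\le T$, we have $|P_t\phi|_w+|\nabla_vP_t\phi|_w\lesssim t^{-1/2}|\phi|_w$.
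\end{lemma}

\begin{proof}
Let $\gamma(s)=s(1-s/t)^2$ and $\theta=(\gamma''+\lambda\gamma')/\sigma$. Then $\gamma'(0)=1$, $\gamma(0)=\gamma(t)=\gamma'(t)=0$ and $\int_0^t\theta^2\dd s\lesssim1/t$. Let $y\in\RR^d$, and let $(X,V)$ solve the free system from $(x,v+y)$. Then $(X-\gamma y,V-\gamma'y)$ solves it from $z=(x,v)$ with the noise $B-y\int_0^\cdot\theta\dd s$, and has the same value at time $t$. By the Cameron--Martin formula,
\[
P_t\phi(x,v+y)=\EE\Big[\phi(A_tz+\xi_t)\exp\Big(-y\cdot\int_0^t\theta\dd B-\frac{|y|^2}{2}\int_0^t\theta^2\dd s\Big)\Big].
\]
Differentiating at $y=0$ gives
\begin{equation}\label{eq:bismut}
\nabla_vP_t\phi(z)=-\EE\Big[\phi(A_tz+\xi_t)\int_0^t\theta\dd B\Big].
\end{equation}
Since $w(A_tz+\xi_t)\le(1+|\xi_t|)\,w(z)$, we have $|\phi(A_t\cdot+\xi_t)|_w\lesssim(1+|\xi_t|)\,|\phi|_w$. Insert this in the definition of $P_t$ and in \eqref{eq:bismut}, and apply the Cauchy--Schwarz inequality.
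\end{proof}

\section{Stability, uniqueness and convergence}\label{sec:stability}

\subsection{The stability estimate}
Let $\cB=\{\phi\in\cS:|\phi|_w\le1\}$. By cutting off and mollifying $\phi/w$, we see that
\begin{equation}\label{eq:norming}
\|\nu\|_w=\sup_{\phi\in\cB}\la\nu,\phi\ra\qquad\text{whenever }\la|\nu|,w\ra<\infty .
\end{equation}

\begin{proposition}\label{prop:stab}
Let $\mu,\mu'$ be paths of size at most $R$. Suppose that a nonempty set $\cA\subset\cB$ and a number $\eta\ge0$ satisfy
\[
\|\mu_t-\mu'_t\|_w\le\eta+\sup_{\phi\in\cA}\la\mu_t-\mu'_t,\phi\ra\qquad\text{for all }t\le T .
\]
Then, with a constant independent of $\cA$ and $\eta$,
\begin{equation}\label{eq:stab}
\dist_T(\mu,\mu')\lesssim_R\eta+\sup_{\phi\in\cA}\big(r_\phi(\mu)+r_\phi(\mu')\big).
\end{equation}
\end{proposition}

\begin{proof}
Mark with a prime the objects associated with $\mu'$. For $\psi\in\cS$,
\begin{align*}
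F_s(\psi)-F'_s(\psi)={}&\big\la\mu_s-\mu'_s,\ \nabla C_s\cdot\nabla_v\psi+\psi_G-(K*\rho_s)\psi\big\ra+\la\rho_s-\rho'_s,\psi_{GK}\ra\\
&+\big\la\mu'_s,\ \nabla(C_s-C'_s)\cdot\nabla_v\psi-\big(K*(\rho_s-\rho'_s)\big)\psi\big\ra .
\end{align*}
For the first line we use $\|\nabla C_s\|_{1,\infty}+\|K*\rho_s\|_{1,\infty}\lesssim_R1$ and $\|\psi_G\|_{1,\infty}+\|\psi_{GK}\|_{1,\infty}\lesssim|\psi|_w$; the latter holds because $G$ has a first moment. For the second line we use $\|K*(\rho_s-\rho'_s)\|_\infty\lesssim\|\rho_s-\rho'_s\|_{\BL}$ and $\la\mu'_s,w\ra\le R$. Together with \eqref{eq:lipC}, this gives
\begin{equation}\label{eq:lipF}
|F_s(\psi)-F'_s(\psi)|\lesssim_R\big(|\psi|_w+|\nabla_v\psi|_w\big)\dist_s(\mu,\mu').
\end{equation}

Let $\bar\eta$ be the right-hand side of \eqref{eq:stab}. For $\phi\in\cA$, apply Lemma \ref{lem:mild} to both paths and subtract. By \eqref{eq:lipF}, Lemma \ref{lem:P} and the assumption on $\cA$, there is $c=c(R)$ such that
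\[
\|\mu_t-\mu'_t\|_w\le\bar\eta+c\int_0^t\frac{\dist_s(\mu,\mu')}{\sqrt{t-s}}\dd s .
\]
Take $\kappa=4\pi c^2$ and $m=\sup_te^{-\kappa t}\|\mu_t-\mu'_t\|_w\le2R$. Since $\dist_s(\mu,\mu')\le e^{\kappa s}m$, we get $m\le\bar\eta+c\sqrt{\pi/\kappa}\,m=\bar\eta+m/2$. Hence $\dist_T(\mu,\mu')\le2e^{\kappa T}\bar\eta$.
\end{proof}

\subsection{Uniqueness of solutions}

\begin{corollary}\label{cor:unique}
System \eqref{eq:pde} has at most one measure solution.
\end{corollary}

\begin{proof}
Let $(u,\rho,C)$ be a measure solution. We first check that $u$ has finite size. The equation for $\rho$ gives $\int_0^T\la u_s,|v|\ra\dd s=\rho_T(\RR^d)<\infty$. Take $\chi\in C^\infty_c(\RR^d;[0,1])$ equal to $1$ on the unit ball, and set $\psi_n=w\,\chi(x/n)\chi(v/n)$. Since $w\lesssim n$ on the support of $\psi_n$, we have, uniformly in $n$,
\[
|L\psi_n|+|\nabla_v\psi_n|+(\psi_n)_G\lesssim|v|+w\,\chi(x/n)\lesssim|v|+\psi_n,\qquad(\psi_n)_{GK}\lesssim1 .
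\]
Testing the equation with $\psi_n$ and dropping the death term gives $\la u_t,\psi_n\ra\le c+c\int_0^t\la u_s,\psi_n\ra\dd s$, with $c$ independent of $n$. By the lemmas of Gronwall and Fatou, $\sup_t\la u_t,w\ra<\infty$.

Thus $u$ is a path, $\rho=\rho^u$ and $C=C^u$. The defect $D^u$ vanishes on $C^\infty_c$, and on $\cS$ by density, so all residuals of $u$ are zero. By \eqref{eq:norming}, Proposition \ref{prop:stab} applies with $\cA=\cB$ and $\eta=0$, and shows that two such paths coincide.
\end{proof}

\subsection{Existence and passage to the limit}
Since $\cS$ is separable and metrizable, we can fix a sequence $(\phi_k)$ in $\cB$ which is dense in $\cB$ for the topology of $\cS$.

\begin{lemma}\label{lem:finite}
There is a sequence $\eps_n\to0$ such that every signed measure $\nu$ with $\la|\nu|,W\ra<\infty$ satisfies
\[
\|\nu\|_w\le\max_{k\le n}\la\nu,\phi_k\ra+\eps_n\la|\nu|,W\ra .
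\]
\end{lemma}

\begin{proof}
The functions $\phi/W=(\phi/w)/h$, for $\phi\in\cB$, are uniformly Lipschitz and bounded in absolute value by $1/h$, which vanishes at infinity. By the Arzel\`a--Ascoli theorem they form a totally bounded set for the uniform norm, and the $\phi_k/W$ are dense in it. Hence $\eps_n=\sup_{\phi\in\cB}\min_{k\le n}\|(\phi-\phi_k)/W\|_\infty$ tends to $0$. The claim follows from \eqref{eq:norming}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $R>c_*$ and consider the decreasing sequence of sets of paths
\[
\cK_n=\Big\{\mu:\ \sup_{t\le T}\la\mu_t,W\ra\le R,\quad\max_{k\le n}r_{\phi_k}(\mu)\le\frac1n\Big\}.
\]

\emph{The sets are closed.} The map $\mu\mapsto\la\mu_t,W\ra$ is lower semicontinuous. For paths of size at most $R$, \eqref{eq:defect} and \eqref{eq:lipF} give
\[
|D^\mu_t(\psi)-D^{\mu'}_t(\psi)|\lesssim_R\big(|\psi|_w+|\nabla_v\psi|_w+|L\psi|_w\big)\dist_T(\mu,\mu'),
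\]
so each $r_\phi$ is continuous on such paths.

\emph{Their diameters tend to zero.} By Lemma \ref{lem:finite}, Proposition \ref{prop:stab} applies to any two elements of $\cK_n$, with $\cA=\{\phi_1,\dots,\phi_n\}$ and $\eta=2R\eps_n$. Hence $\diam\cK_n\lesssim_R\eps_n+1/n$.

\emph{They are not empty.} By \eqref{eq:moment} and \eqref{eq:residual}, for every $n$,
\begin{equation}\label{eq:likely}
\liminf_{N\to\infty}\PP(S^N\in\cK_n)\ge1-c_*/R>0 .
\end{equation}

\emph{Existence.} The space of paths is complete, so the sets $\cK_n$ have a common point $u$. Its defect vanishes on every $\phi_k$, hence on $\cS$. In particular each $t\mapsto\la u_t,\phi_k\ra$ is continuous, and Lemma \ref{lem:finite}, applied to $u_t-u_s$, shows that $u$ is continuous for $\|\cdot\|_w$. By Lemma \ref{lem:C}, the triple $(u,\rho^u,C^u)$ lies in $X_b$, and it is a measure solution. By Corollary \ref{cor:unique} it is the only one, so it does not depend on $R$.

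\emph{Convergence.} Let $\eps>0$. If $S^N\in\cK_n$, then by \eqref{eq:lipC} the supremum in \eqref{eq:conv} is $\lesssim_R\diam\cK_n$, hence smaller than $\eps$ once $n$ is fixed large enough. By \eqref{eq:likely}, the probability that this supremum exceeds $\eps$ has upper limit at most $c_*/R$ as $N\to\infty$. Since $R$ is arbitrary, \eqref{eq:conv} follows.

Finally, uniform convergence implies convergence in $X$, so $Q^N\to\delta_{(u,\rho,C)}$ weakly. A weakly convergent sequence of probability measures on a Polish space is tight.
\end{proof}

\appendix

\section{Reminder on the Feynman--Kac formula}\label{app:FK}
Let $q_t=K_C*\rho^\mu_t$, which is bounded and continuous in $(t,x)$, and let $H_t$ be the semigroup generated by $\frac{\sigma_C^2}{2}\Delta$. A bounded continuous function $C$ is a weak solution of $\partial_tC=\frac{\sigma_C^2}{2}\Delta C-qC$ with initial value $C^0$ if and only if
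\[
C_t=H_tC^0-\int_0^tH_{t-s}(q_sC_s)\dd s .
\]
One direction follows by testing with $H_{t-s}f$, as in Lemma \ref{lem:mild}, and the other by differentiating in $t$. This Volterra equation has exactly one bounded solution, the sum of its Picard series. Expanding the exponential in \eqref{eq:FK} and using the independence of the increments of $\bar B$ gives the same series term by term.

\section{The free semigroup on the Schwartz space}\label{app:P}
Let $p_j(\phi)=\max_{|\alpha|\le j}\|(1+|z|)^j\partial^\alpha\phi\|_\infty$. The matrices $A_t$ and $A_t^{-1}$ are bounded on $[0,T]$, so $1+|z|\lesssim(1+|A_tz+\xi_t|)(1+|\xi_t|)$. All moments of $\xi_t$ are bounded on $[0,T]$, and therefore $p_j(P_t\phi)\lesssim_jp_j(\phi)$. It\^o's formula gives $P_t\phi=\phi+\int_0^tP_sL\phi\dd s$, with $L\phi\in\cS$. Hence $t\mapsto P_t\phi$ is Lipschitz for each $p_j$. The same holds for $t\mapsto P_tL\phi$, so $t\mapsto P_t\phi$ is $C^1$ in $\cS$. By the semigroup property its derivative is $\lim_{s\downarrow0}(P_s-I)P_t\phi/s=LP_t\phi$.

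\end{document}
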